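\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand*{\bar}{\overline}
\numberwithin{equation}{section}

\title{Density of group languages from the parallelogram law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berth\'e, Goulet-Ouellet, Nyberg Brodda, Perrin and Petersen proved that a language recognized by a finite group has a density under every shift-invariant measure, and that for an ergodic measure this density can be read from any ergodic lift to a skew product. We give a short self-contained proof, which quotes no ergodic theorem and uses neither the ergodic decomposition nor compactness in spaces of measures. We average the images of the prefixes of an infinite word in the group algebra. By the parallelogram law these averages form a Cauchy sequence, which gives the existence of the density. Their limit defines a conserved quantity of the skew product, which gives the formula. We also derive the two other main theorems of these authors, on Markov measures and on minimal shifts.
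\end{abstract}

\maketitle

\section{Introduction}

Densities of formal languages were first investigated for Bernoulli measures, in connection with automata and codes, by Sch\"utzenberger~\cite{Schutzenberger}, Berstel~\cite{Berstel}, and Hansel and Perrin~\cite{HanselPerrin}. In dynamics, Veech~\cite{Veech} met the same notion when counting modulo~$2$ the visits of a rotation to an interval. Berth\'e, Goulet-Ouellet, Nyberg Brodda, Perrin and Petersen~\cite{BGNPP} brought these two lines of work together by treating all group languages under all invariant measures.

Let $X\subseteq A^\Z$ be a shift space over a finite alphabet, with shift map $S$ and an invariant probability measure $\mu$. The \emph{density} of $L\subseteq A^*$ is
\[
    \delta_\mu(L)=\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\mu(\{x\in X \mid x_0\cdots x_{i-1}\in L\}),
\]
provided that the limit exists. Throughout the paper, $\varphi\colon A^*\to G$ is a morphism onto a finite group, $K$ is a subset of $G$, and $L=\varphi^{-1}(K)$ is the corresponding \emph{group language}. The \emph{skew product} $G\rtimes_\varphi X$ is the space $G\times X$ with the map
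\[
    T(g,x)=(g\varphi(x_0),Sx).
\]
A \emph{lift} of $\mu$ is a $T$-invariant probability measure whose projection on $X$ is $\mu$. Our purpose is to give a simpler proof of the central result of~\cite{BGNPP}, which is Theorem~1.1 there.

\begin{restatable}{theorem}{firstmain}\label{t:first}
    The density $\delta_\mu(L)$ exists for every invariant probability measure $\mu$ on $X$. When $\mu$ is ergodic, every ergodic lift $\bar\mu$ of $\mu$ satisfies
    \[
        \delta_\mu(L)=\sum_{g\in G}\bar\mu(\{g\}\times X)\,\bar\mu(gK\times X).
    \]
\end{restatable}

We know of three earlier arguments. The first~\cite[Section~3.2]{BGNPP} builds an ergodic lift from a generic point, using the Banach--Alaoglu and Krein--Milman theorems. It then applies the ergodic theorem to correlations in the skew product, and reaches non-ergodic measures through the ergodic decomposition. The second~\cite[Section~3.3]{BGNPP} obtains existence from the pointwise ergodic theorem and returns to correlations for the formula. (It also yields almost everywhere convergence, a separate result which we do not address.) The third, by Berth\'e, Goulet-Ouellet and Perrin~\cite{BGP}, proves existence for all rational languages by combining skew products with Green's relations.

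Our proof studies a single sequence of functions on $X$, with values in the group algebra $\R[G]$:
\[
    F_n(x)=\frac1n\sum_{i=0}^{n-1}\varphi(x_0\cdots x_{i-1}).
\]
One use of the parallelogram law shows that this sequence is Cauchy in mean square. Existence follows for all invariant measures at once. This step involves only finite sums of measures of cylinders, and the skew product plays no part in it. For the formula, we observe that the limit $F$ makes $gF(x)$ invariant under $T$. Under an ergodic lift this vector is therefore constant, and the formula follows by integration. That an ergodic lift exists is shown by counting points in fibers (Proposition~\ref{p:lift}).

The tools are classical. The convexity argument in Lemma~\ref{l:cauchy} is adapted from the proofs of the mean ergodic theorem by Garrett Birkhoff~\cite{Birkhoff} and Riesz~\cite{Riesz}. Operators twisted by a cocycle, like the one we use, appear in the random ergodic theorem of Beck and Schwartz~\cite{BeckSchwartz}. Counting points in fibers is a standard device for finite extensions; see for instance~\cite{Yoo}. What we contribute is the direct route from these ideas to Theorem~\ref{t:first}. We refrain from quoting von Neumann's mean ergodic theorem because this would conceal the only analytic step: Theorem~\ref{t:first} itself implies that theorem for invertible ergodic systems (Remark~\ref{r:strength}).

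Two further main results of~\cite{BGNPP} make the formula explicit, and we prove them as well. Let $\nu$ be the uniform probability measure on $G$ and $\cL(X)$ the set of words occurring in $X$. The shift $X$ is \emph{$\varphi$-irreducible} if any $u,v\in\cL(X)$ can be joined into a word $uwv\in\cL(X)$ with $\varphi(uw)=1_G$.

\begin{restatable}{theorem}{secondmain}\label{t:second}
    Suppose that $\mu$ is an invariant $r$-step Markov measure, $r\geq1$, whose support $X$ is a $\varphi$-irreducible shift on $A$. Then $\nu\times\mu$ is ergodic for $T$, and $\delta_\mu(L)=|K|/|G|$.
\end{restatable}

For a subgroup $H\leq G$, a \emph{cobounding map} mod $H$ is a continuous map $\alpha$ from $X$ to the set $H\backslash G$ of right cosets such that $\alpha(Sx)=\alpha(x)\varphi(x_0)$. It is \emph{minimal} if no other cobounding map $\beta$, modulo any subgroup, satisfies $\beta(x)\subseteq\alpha(x)$ for all $x$.

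\begin{restatable}{theorem}{thirdmain}\label{t:third}
    Suppose that $X$ is minimal, that $\mu$ is ergodic, and that the restriction of $\nu\times\mu$ to each minimal closed invariant subset of $G\rtimes_\varphi X$ is ergodic. Then every minimal cobounding map $\alpha\colon X\to H\backslash G$ satisfies
    \[
        \delta_\mu(L)=\frac1{|H|}\sum_{k\in K}\sum_{Hg\in H\backslash G}\mu(\alpha^{-1}(Hg))\,\mu(\alpha^{-1}(Hgk)).
    \]
\end{restatable}

Section~\ref{s:symbolic} fixes notation. The whole proof of Theorem~\ref{t:first} is in Sections~\ref{ss:def} and~\ref{ss:formula}, and ergodic lifts are constructed in Section~\ref{ss:lifts}. Theorems~\ref{t:second} and~\ref{t:third} are proved in Sections~\ref{s:markov} and~\ref{s:minimal}. No result of~\cite{BGNPP} is used.

\section{Symbolic dynamics}\label{s:symbolic}

The shift map on $A^\Z$ is given by $(Sx)_n=x_{n+1}$, and a \emph{shift space} is a closed set $X\subseteq A^\Z$ with $SX=X$. As in~\cite{BGNPP}, saying that $X$ is a shift \emph{on $A$} means that all letters of $A$ occur in $X$; this matters only in Theorem~\ref{t:second}. We write $x_{[i,j)}=x_i\cdots x_{j-1}$, which is the empty word when $i=j$. The \emph{cylinder} of a word $w$ is $[w]=\{x\in X\mid x_{[0,|w|)}=w\}$, and $[W]=\bigcup_{w\in W}[w]$ for a set of words $W$.

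Let $R$ be one of the homeomorphisms $S$ and $T$. A set $Y$ is \emph{invariant} if $R^{-1}Y=Y$. A nonempty closed invariant set is \emph{minimal} if it contains no smaller one. An $R$-invariant Borel probability measure is \emph{ergodic} if all invariant Borel sets have measure $0$ or $1$.

Under an ergodic measure, a real Borel function $h$ with $h\circ R=h$ almost everywhere is constant almost everywhere. Indeed, each set $B=\{h>t\}$ differs by a null set from the invariant set $\bigcap_{n\in\Z}R^{-n}B$, so it has measure $0$ or $1$. This fact and the completeness of $\mathrm L^2$ are all the background needed for Theorem~\ref{t:first}.

\section{Group languages and the group algebra}\label{s:algebra}

We express the density as a limit of scalar products in Section~\ref{ss:def}, and compute this limit in Section~\ref{ss:formula}. Section~\ref{ss:lifts} shows that the formula applies to every ergodic measure.

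\subsection{First definitions}\label{ss:def}

The group algebra $\R[G]$ consists of the formal sums $\xi=\sum_{g\in G}\xi_g\,g$ with real coefficients. Left multiplication by an element of $G$ permutes the coefficients, according to the rule $(g^{-1}\xi)_k=\xi_{gk}$. Let $\cH$ be the Hilbert space of square integrable maps $X\to\R[G]$, with scalar product
\[
    \langle f,f'\rangle=\int_X\sum_{g\in G}f(x)_g\,f'(x)_g\,d\mu(x).
\]
We define elements $e_i$ and $F_n$ of $\cH$, and a linear operator $U$ on $\cH$, by
\[
    e_i(x)=\varphi(x_{[0,i)}),\qquad F_n=\frac1n\sum_{i=0}^{n-1}e_i,\qquad (Uf)(x)=\varphi(x_0)f(Sx).
\]
Then $\|e_i\|=1$ and $Ue_i=e_{i+1}$. Since $\mu$ is invariant, $U$ preserves the norm.

Let $\underline K\in\cH$ be the constant map with value $\sum_{k\in K}k$. As $\langle e_i,\underline K\rangle=\mu([L\cap A^i])$, we have
\begin{equation}\label{eq:density}
    \frac1n\sum_{i=0}^{n-1}\mu([L\cap A^i])=\langle F_n,\underline K\rangle.
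\end{equation}

\subsection{Existence and value of the density}\label{ss:formula}

\begin{lemma}\label{l:cauchy}
    The sequence $(F_n)_{n\geq1}$ is Cauchy in $\cH$.
\end{lemma}

\begin{proof}
    Let $c=\limsup_N\|F_N\|\leq1$. Fix $m,n\geq1$ and put $v=(F_m+F_n)/2$. For each $j\geq 0$,
    \[
        \frac1N\sum_{i=0}^{N-1}U^ie_j-F_N=\frac1N\sum_{i=0}^{j-1}(e_{N+i}-e_i)\longrightarrow0\qquad(N\to\infty).
    \]
    Since $v$ is a convex combination of finitely many $e_j$, also $\frac1N\sum_{i<N}U^iv-F_N\to0$. Each $U^iv$ has norm $\|v\|$, so the triangle inequality gives $c\leq\|v\|$. By the parallelogram law,
    \[
        \|F_m-F_n\|^2=2\|F_m\|^2+2\|F_n\|^2-4\|v\|^2\leq2\|F_m\|^2+2\|F_n\|^2-4c^2.
    \]
    By the definition of $c$, the right side has upper limit $0$ as $m,n\to\infty$.
\end{proof}

We can now prove the main theorem.

\firstmain*

\begin{proof}
    By Lemma~\ref{l:cauchy}, the real numbers in~\eqref{eq:density} form a Cauchy sequence. Hence $\delta_\mu(L)$ exists.

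    Let $F=\lim_nF_n\in\cH$. Then $\delta_\mu(L)=\langle F,\underline K\rangle$, and $UF=F$ because $UF_n-F_n=(e_n-e_0)/n\to0$. Let $\bar\mu$ be an ergodic lift of $\mu$, and define $p\in\R[G]$ by $p_g=\bar\mu(\{g\}\times X)$. For $f\in\cH$, put $\widetilde f(g,x)=gf(x)$. As $\bar\mu$ projects to $\mu$, the map $f\mapsto\widetilde f$ is a linear isometry from $\cH$ into $\mathrm L^2(\bar\mu;\R[G])$. Moreover
    \[
        \widetilde f(T(g,x))=g\varphi(x_0)f(Sx)=\widetilde{Uf}(g,x).
    \]
    Thus $\widetilde F\circ T=\widetilde F$, and by ergodicity $\widetilde F$ is almost everywhere equal to its integral. This integral is $p$. Indeed, $\widetilde e_0(g,x)=g$ has integral $p$, hence so do the functions $\widetilde e_i=\widetilde e_0\circ T^i$, their averages $\widetilde F_n$, and the limit $\widetilde F$. We have shown that
    \begin{equation}\label{eq:conserved}
        gF(x)=p\qquad\text{for $\bar\mu$-almost every $(g,x)$.}
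    \end{equation}
    Equivalently, $F(x)_k=p_{gk}$ for all $k\in G$. Therefore
    \[
        \delta_\mu(L)=\int\sum_{k\in K}F(x)_k\,d\bar\mu(g,x)=\sum_{g\in G}p_g\sum_{k\in K}p_{gk},
    \]
    which is the stated formula.
\end{proof}

\begin{example}
    We illustrate~\eqref{eq:conserved} on a running example of~\cite{BGNPP}. Let $X=\{x,Sx,S^2x\}$ with $x=(abc)^\infty$, and let $\mu$ be uniform. Take $G=\{1_G,s\}$, with $\varphi(a)=\varphi(b)=s$ and $\varphi(c)=1_G$. In the basis $(1_G,s)$,
    \[
        F(x)=(\tfrac23,\tfrac13),\qquad F(Sx)=(\tfrac13,\tfrac23),\qquad F(S^2x)=(\tfrac23,\tfrac13).
    \]
    Averaging the first coordinates, we find that $\varphi^{-1}(1_G)$ has density $5/9$. The uniform measure on the $T$-orbit $\{(1_G,x),(s,Sx),(1_G,S^2x)\}$ is an ergodic lift. On this orbit $\widetilde F$ has the constant value $p=(\frac23,\frac13)$, and the formula gives $(\frac23)^2+(\frac13)^2=5/9$.
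\end{example}

\begin{remark}\label{r:strength}
    Every proof of Theorem~\ref{t:first} also proves a mean ergodic theorem. Let $(\Omega,R,P)$ be an invertible ergodic probability preserving system, and let $B$ be a set of measure $b$. Take $A=G=\Z/2\Z$, let $\varphi$ be the sum of the letters, and put $x_n(\omega)=1_B(R^{n+1}\omega)-1_B(R^n\omega)\bmod2$. The map $\omega\mapsto(1_B(\omega),x(\omega))$ intertwines $R$ and $T$, so it carries $P$ to an ergodic lift of an ergodic measure on $A^\Z$. For $K=\{1\}$, Theorem~\ref{t:first} says that $P(B\mathbin{\triangle}R^{-i}B)$ has Ces\`aro limit $2b(1-b)$, that is, $P(B\cap R^{-i}B)$ has Ces\`aro limit $b^2$. Consequently
    \[
        \Bigl\|\frac1n\sum_{i<n}1_B\circ R^i-b\Bigr\|_2^2=\frac1{n^2}\sum_{i,j<n}\bigl(P(B\cap R^{-|i-j|}B)-b^2\bigr)\longrightarrow0.
    \]
    Since indicator functions span a dense subspace of $\mathrm L^2(P)$, von Neumann's theorem for $R$ follows.
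\end{remark}

\subsection{Ergodic lifts}\label{ss:lifts}

Put $\lambda=\nu\times\mu$. The \emph{fiber} of $Y\subseteq G\times X$ over $x$ is $Y_x=\{g\in G\mid(g,x)\in Y\}$. For a Borel set $Y$, we have
\[
    \lambda(Y)=\frac1{|G|}\int_X|Y_x|\,d\mu(x),\qquad (T^{-1}Y)_x=Y_{Sx}\,\varphi(x_0)^{-1}.
\]
Hence $\lambda$ is $T$-invariant, and $Y$ is invariant exactly when
\begin{equation}\label{eq:fibers}
    Y_{Sx}=Y_x\,\varphi(x_0)\qquad\text{for all }x\in X.
\end{equation}
When $\lambda(Y)>0$, we write $\lambda_Y(B)=\lambda(B\cap Y)/\lambda(Y)$.

\begin{proposition}\label{p:lift}
    Let $\mu$ be ergodic. For every invariant Borel set $Y$ with $\lambda(Y)>0$, the measure $\lambda_Y$ is a lift of $\mu$. At least one of these lifts is ergodic.
\end{proposition}

\begin{proof}
    By~\eqref{eq:fibers} and the ergodicity of $\mu$, the integer $|Y_x|$ is constant almost everywhere. So the invariant measure $\lambda_Y$ projects to $\mu$, and $\lambda(Y)$ is an integer multiple of $1/|G|$. We may thus choose $Y$ with $\lambda(Y)$ positive and as small as possible. For every invariant Borel set $B$, the number $\lambda(B\cap Y)$ is then $0$ or $\lambda(Y)$, so $\lambda_Y$ is ergodic.
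\end{proof}

\section{Densities under Markov measures}\label{s:markov}

In~\cite{BGNPP}, Theorem~\ref{t:second} is obtained by recoding the skew product as a Markov chain on a shift of finite type and proving that this shift is transitive. Here we determine the fixed vectors of $U$ directly. The principle that invariant functions over a Markov base depend only on the current state goes back to Kakutani~\cite{Kakutani} in the Bernoulli case; see Bufetov~\cite{Bufetov} for the Markov case.

An invariant measure $\mu$ is \emph{$r$-step Markov} if, whenever $|w|\geq r$ and $\mu([w])>0$, the ratio $\mu([wa])/\mu([w])$ depends only on the letter $a$ and on the last $r$ letters of $w$. Multiplying such ratios gives $\mu([sut])\,\mu([u])=\mu([su])\,\mu([ut])$ for all words $s,u,t$ with $|u|=r$. Thus, conditionally on $x_{[0,r)}$, the words $x_{[-n,0)}$ and $x_{[0,n)}$ are independent for every $n$.

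\begin{lemma}\label{l:markov}
    Let $\mu$ be an invariant $r$-step Markov measure. Every $f\in\cH$ with $Uf=f$ agrees almost everywhere with a function of $x_{[0,r)}$.
\end{lemma}

\begin{proof}
    The isometry $U$ is invertible, and for $n\geq0$,
    \[
        (U^nh)(x)=\varphi(x_{[0,n)})\,h(S^nx),\qquad(U^{-n}h)(x)=\varphi(x_{[-n,0)})^{-1}h(S^{-n}x).
    \]
    Functions of finitely many coordinates are dense in $\cH$, so we may choose $f_n\to f$ with $f_n$ depending only on $x_{[-n,n)}$. Then $U^nf_n$ depends only on $x_{[0,2n)}$, and $U^{-n}f_n$ only on $x_{[-2n,0)}$. Both tend to $f$, because $Uf=f$. Let $\Pi$ be the conditional expectation given $x_{[0,r)}$, an orthogonal projection of $\cH$. Conditional independence gives
    \[
        \langle U^{-n}f_n,U^nf_n\rangle=\langle\Pi U^{-n}f_n,\Pi U^nf_n\rangle.
    \]
    In the limit $\|f\|^2=\|\Pi f\|^2$, whence $f=\Pi f$.
\end{proof}

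\secondmain*

\begin{proof}
    Let $Y\subseteq G\times X$ be an invariant Borel set, and put $f(x)=\sum_{g\in Y_x}g^{-1}$. Then $Uf=f$ by~\eqref{eq:fibers}. By Lemma~\ref{l:markov}, for each $u\in\cL(X)\cap A^r$ the map $f$ is almost everywhere equal to a constant $\xi(u)$ on $[u]$.

    Since $X$ is the support of $\mu$, every word of $\cL(X)$ has a cylinder of positive measure. Given $u,v\in\cL(X)\cap A^r$, choose $w$ with $uwv\in\cL(X)$ and $\varphi(uw)=1_G$. On $[uwv]$, the equation $f=U^{|uw|}f$ reads $\xi(u)=\varphi(uw)\xi(v)=\xi(v)$. So $f$ is constant almost everywhere, which means that almost all fibers $Y_x$ equal one set $C\subseteq G$. On $[a]$, equation~\eqref{eq:fibers} gives $C=C\varphi(a)$ for each $a\in A$. As $\varphi$ is onto, $C$ is $\varnothing$ or $G$, and $\lambda(Y)$ is $0$ or $1$.

    Thus $\lambda=\nu\times\mu$ is ergodic, and so is its projection $\mu$. Theorem~\ref{t:first} with $\bar\mu=\lambda$ gives $\delta_\mu(L)=\sum_{g\in G}|K|/|G|^2=|K|/|G|$.
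\end{proof}

\section{Densities in minimal shifts}\label{s:minimal}

It remains to deduce Theorem~\ref{t:third}. The deduction is a condensed form of the one in~\cite[Section~7]{BGNPP}, where the description of minimal sets by cosets is credited to Lema\'nczyk and Mentzen. We include it for completeness and claim no new idea in it.

\thirdmain*

\begin{proof}
    The set $Y=\{(g,x)\mid g\in\alpha(x)\}$ is nonempty and closed, and it is invariant by~\eqref{eq:fibers}. By compactness it contains a minimal closed invariant set $Z$. We show that $Z=Y$.

    Since $X$ is minimal, $Z$ projects onto $X$, so all its fibers are nonempty. The left translations $h(g,x)=(hg,x)$ commute with $T$. Hence each $hZ$ is minimal, and is either equal to $Z$ or disjoint from it. Let $H'=\{h\in G\mid hZ=Z\}$. If $g,g'\in Z_x$, then $g'g^{-1}Z$ meets $Z$, so $g'\in H'g$. It follows that $Z_x=H'g$ for every $g\in Z_x$. The map $\beta\colon X\to H'\backslash G$ given by $\beta(x)=Z_x$ is continuous, because each set $\beta^{-1}(H'g)=\{x\mid(g,x)\in Z\}$ is closed. It is cobounding by~\eqref{eq:fibers}, and $\beta(x)\subseteq\alpha(x)$ for all $x$. The minimality of $\alpha$ gives $\beta=\alpha$, that is, $Z=Y$.

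    Now $\lambda(Y)=|H|/|G|$, so $\lambda_Y$ is a lift of $\mu$ by Proposition~\ref{p:lift}. It is ergodic by hypothesis, and $\lambda_Y(\{g\}\times X)=\mu(\alpha^{-1}(Hg))/|H|$. Theorem~\ref{t:first} yields
    \[
        \delta_\mu(L)=\frac1{|H|^2}\sum_{k\in K}\sum_{g\in G}\mu(\alpha^{-1}(Hg))\,\mu(\alpha^{-1}(Hgk)).
    \]
    Each coset $Hg$ occurs $|H|$ times in the inner sum, which gives the result.
\end{proof}

\end{document}
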